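\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\cod}{\mathit{cod}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Cod}{\mathit{Cod}}
\newcommand{\Sup}{\bigvee}

\begin{document}

\title{Modal Convolution Algebras:\\ Classification, Correspondence and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We strengthen the triangle of correspondences between local catoids
  $X$, modal quantales $Q$ and modal convolution quantales $Q^X$ in
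  three ways. First, we classify all domain and codomain operations on
  $Q^X$. It follows that any modal structure on $Q^X$ makes $X$ a
  local catoid and $Q$ a modal quantale, with no prior axioms on
  either. Second, we extend the correspondences from a fixed list of
  axioms to all equations between sup-preserving operations. The
  equational theory of $Q^X$ is computed from those of $\Pow X$ and
  $Q$; the finitary equations that lift are characterised, and lifting
  is shown to be undecidable in the presence of constants. Third, we
  prove a weighted J\'onsson-Tarski duality, which holds precisely
  when $Q$ is directly indecomposable. For arbitrary non-trivial $Q$,
  the convolution algebra over $Q$ determines $X$ up to back-and-forth
  equivalence, and no finer conclusion holds for all $Q$.

  \vspace{\baselineskip}

  \textbf{Keywords:} catoids, quantales, convolution algebras, domain
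  operations, correspondence theory, J\'onsson-Tarski duality.
\end{abstract}

\section{Introduction}\label{S:introduction}

Matrices are the most familiar convolution algebras. Let $Q$ be a
quantale of weights and $S$ a set. A square matrix over $Q$ is a
function on $X=S\times S$, and the product of two such matrices is
\begin{equation*}
  (f\ast g)(x)=\Sup_{x\in y\odot z} f(y)\cdot g(z),
\end{equation*}
where $(a,b)\odot(c,d)$ is $\{(a,d)\}$ if $b=c$ and empty otherwise.
Other choices of $\odot:X\times X\to\Pow X$ lead to weighted
languages, path algebras and incidence algebras. A matrix also has a
domain: the diagonal matrix that records the domain of the weights in
each row. For the quantale $2$ of booleans this is the domain of a
binary relation, from which the modalities of dynamic logic are built.

Fahrenberg, Johansen, Struth and Ziemia\'nski have developed this
example into a general theory~\cite{FJSZ21,FJSZ23}. Their main theorem
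states that $Q^X$ is a modal quantale whenever $Q$ is one and $X$ is a
local $\ell r$-multisemigroup, now called a local
catoid~\cite[Theorem 7.1]{FJSZ21}. Two converses derive the axioms of
$X$, or those of $Q$, from the other two
structures~\cite[Theorems 8.4 and 8.5]{FJSZ21}. Similar triangles are
known for associativity and interchange laws~\cite{CDS21} and for
higher catoids~\cite{CMPS25}, and the lifting has been adapted to
Kleene algebras~\cite{CSW25}.

Each of these results concerns a fixed list of axioms. The modal
converses start from two corners of the triangle, and they presuppose
a particular formula for the domain operation on $Q^X$. Could $Q^X$
carry other domain operations, perhaps even when $X$ is not local?
Which further equations pass between the three structures? And do the
correspondences come from a duality, as they do for $Q=2$ by the work
of J\'onsson and Tarski~\cite{JT51,Goldblatt89}? The last question is
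left open in~\cite{CDS21} and in the conclusion of~\cite{FJSZ21},
which asks specifically about the role of $Q$. This article answers
all three.

We begin with an arbitrary multioperation on $X$ and an arbitrary
sup-preserving multiplication on a non-trivial complete lattice $Q$.
We show that $Q^X$ can be made a modal quantale if and only if $X$ is
a local catoid and $Q$ can be made a modal quantale. The modal
structures on $Q^X$ then correspond bijectively to choices of one
modal structure on $Q$ for each connected component of $X$
(Theorem~\ref{T:modal}). Thus one corner of the triangle yields the
other two, and the formula for the domain operation becomes a
conclusion. The formula we obtain also covers value quantales whose
domain operation does not preserve infinite sups, for which the
original one can fail (Example~\ref{E:failure}).

Next we turn to arbitrary equations between sup-preserving operations.
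Each of them is equivalent to a set of inequalities $s\le\Sup T$ in
which $s$ and the members of $T$ contain no sups and $s$ repeats no
variable. For these we prove that
\begin{equation*}
  Q^X\models s\le\Sup T
  \quad\Leftrightarrow\quad
  \text{for all } U\subseteq T,\ \
  \Pow X\models s\le\Sup U\ \text{ or }\ Q\models s\le\Sup(T\setminus U)
\end{equation*}
(Theorem~\ref{T:split}). The known correspondences for associativity,
interchange and modal axioms are the case $|T|=1$. The closest general
result is due to Harding, Walker and Walker~\cite{HWW18}: $Q^X$ and
$\Pow X$ satisfy the same negation-free equations when $Q$ is a
non-trivial complete Heyting algebra whose operations are meets. This
is another special case. Our theorem leads to an exact criterion for a
set of finitary equations to lift, and to an undecidability result.

Finally, we show that $X\mapsto Q^X$ is a dual equivalence between
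local catoids and atomic modal algebras over $Q$ if and only if $Q$ is
directly indecomposable (Theorem~\ref{T:duality}). Moreover, two
catoids have isomorphic convolution algebras over some non-trivial $Q$
if and only if they are back-and-forth equivalent
(Theorem~\ref{T:iso}). Countable catoids are therefore distinguished
by every non-trivial quantale of weights.

Sections~\ref{S:catoids} and~\ref{S:modal-quantales} collect the facts
we need about catoids and modal quantales.
Section~\ref{S:classification} contains the classification and
Section~\ref{S:equations} the correspondences for arbitrary equations.
Sections~\ref{S:duality} and~\ref{S:iso} deal with duality and
isomorphisms, and Section~\ref{S:conclusion} lists some remaining
questions.


\section{Catoids and Convolution Quantales}\label{S:catoids}

A \emph{multimagma} is a non-empty set $X$ with a map
$\odot:X\times X\to\Pow X$, which we extend to subsets by taking
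unions. A \emph{catoid} is an associative multimagma with maps
$\ell,r:X\to X$ such that
\begin{equation*}
  x\odot y\neq\emptyset\Rightarrow r(x)=\ell(y),\qquad
  \ell(x)\odot x=\{x\}=x\odot r(x).
\end{equation*}
It is \emph{local} if $r(x)=\ell(y)$ implies $x\odot y\neq\emptyset$.
Every non-empty small category is a local catoid. We use the following
facts from~\cite[Sections 2 and 3]{FJSZ21}.
\begin{itemize}
\item The images and the sets of fixpoints of $\ell$ and $r$ all
  coincide. We write $E$ for this set of \emph{units}.
\item If $z\in x\odot y$, then $\ell(z)=\ell(x)$ and $r(z)=r(y)$.
\item An associative multimagma is a catoid if and only if some subset
  $E$ satisfies $E\odot x=\{x\}=x\odot E$ for all $x$. The maps $\ell$
  and $r$ are determined by $\odot$.
\end{itemize}
The \emph{connected components} of a catoid are the classes of the
least equivalence on $E$ that relates $\ell(x)$ and $r(x)$ for every
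$x$. A catoid is \emph{discrete} if $X=E$.

A \emph{prequantale} is a complete lattice with a multiplication that
preserves all sups in each argument; neither associativity nor a unit
is assumed. It is a \emph{quantale} if the multiplication is
associative and has a unit $1$, and \emph{non-trivial} if
$\bot\neq\top$. For a multimagma $X$ and a prequantale $Q$, the set
$Q^X$ is a prequantale under the pointwise order and the convolution
$\ast$ from the introduction.

For $A\subseteq X$ we write $\delta^\alpha_A$ for the function with
value $\alpha$ on $A$ and $\bot$ elsewhere. We omit the braces when
$A$ is a singleton and the superscript when $\alpha=1$. Then
\begin{equation*}
  f=\Sup_x\delta_x^{f(x)}\qquad\text{ and }\qquad
  \delta^\alpha_A\ast\delta^\beta_B=\delta^{\alpha\beta}_{A\odot B}.
\end{equation*}
The use of such functions in correspondence proofs goes back
to~\cite{CDS21}. If $X$ is a catoid and $Q$ a quantale, then $Q^X$ is
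a quantale with unit $\delta_E$~\cite{DHS21},
\cite[Theorem 4.5]{FJSZ21}. Every $p\in Q^X$ that vanishes outside $E$
then satisfies
\begin{equation*}
  (p\ast f)(x)=p(\ell(x))f(x)\qquad\text{ and }\qquad
  (f\ast p)(x)=f(x)p(r(x)).
\end{equation*}
The converses in~\cite{CDS21} assume that one of $X$ and $Q$ has the
required form. This is unnecessary.

\begin{proposition}\label{P:quantale}
  Let $X$ be a multimagma and $Q$ a non-trivial prequantale. If $Q^X$
  is a quantale, then $X$ is a catoid and $Q$ a quantale.
\end{proposition}
\begin{proof}
  Let $u$ be the unit of $Q^X$. The unit laws for $\delta^\alpha_x$ read
  \begin{equation}\label{eq:unit}
    \Sup\{u(y)\alpha\mid z\in y\odot x\}=\delta^\alpha_x(z)
    =\Sup\{\alpha u(y)\mid z\in x\odot y\}.
  \end{equation}
  The second identity, with $\alpha=\top$ and $z=x$, shows that for
  every $y\in X$ there is a $w$ with $y\in y\odot w$. The first one,
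  with $x=w$ and $z=y$, then gives $u(y)\alpha\le\alpha$. Hence
  $\varepsilon=\Sup_y u(y)$ satisfies $\varepsilon\alpha\le\alpha$,
  and the first identity with $z=x$ gives $\alpha\le\varepsilon\alpha$.
  Dually, $\alpha\varepsilon=\alpha$. So $\varepsilon$ is a unit of
  $Q$, and $\varepsilon\neq\bot$. With $\alpha=\varepsilon$,
  \eqref{eq:unit} says that $E=\{y\mid u(y)\neq\bot\}$ satisfies
  $E\odot x=\{x\}=x\odot E$.

  Associativity of $\ast$ yields
  $\delta^{(\alpha\beta)\gamma}_{(x\odot y)\odot z}
  =\delta^{\alpha(\beta\gamma)}_{x\odot(y\odot z)}$. Taking
  $\alpha=\beta=\gamma=\varepsilon$ shows that $\odot$ is associative.
  If $y\in y\odot w$, then $(y\odot w)\odot w$ is non-empty, so the
  multiplication of $Q$ is associative as well.
\end{proof}


\section{Modal Quantales}\label{S:modal-quantales}

A \emph{domain operation}~\cite{DS11,FJSZ22} on a quantale $Q$ is a
map $d:Q\to Q$ such that
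\begin{equation*}
  \alpha\le d(\alpha)\alpha,\quad
  d(\alpha d(\beta))=d(\alpha\beta),\quad
  d(\alpha)\le 1,\quad d(\bot)=\bot,\quad
  d(\alpha\vee\beta)=d(\alpha)\vee d(\beta).
\end{equation*}
The first two axioms are called \emph{absorption} and \emph{locality}.
We write $Q_d$ for the set of fixpoints of $d$. A \emph{codomain
  operation} is a domain operation for the opposite multiplication. A
\emph{modal structure} on $Q$ is a pair $(d,c)$ of a domain and a
codomain operation with $d\circ c=c$ and $c\circ d=d$. A \emph{modal
  quantale} is a quantale with a chosen modal structure $(\dom,\cod)$.
We state results for domain operations and use their duals freely.

\begin{lemma}\label{L:domain}
  Let $d$ be a domain operation on $Q$. For $\alpha,\beta,p,q\in Q$,
  $\rho\in Q_d$ and $A\subseteq Q$,
  \begin{enumerate}
  \item $d(\alpha)\alpha=\alpha$, $d(1)=1$, $d\circ d=d$ and
    $d(\rho\alpha)=\rho d(\alpha)$,
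  \item $d(\alpha)\le\rho\Leftrightarrow\alpha\le\rho\top$,
  \item $\alpha\beta=\bot\Leftrightarrow\alpha d(\beta)=\bot$,
  \item $d(\Sup A)=d(\Sup d(A))$,
  \item if $p\vee q=1$ and $qp=\bot$, then $p\in Q_d$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  These facts are essentially known; for (1) and (2)
  see~\cite{DS11} and~\cite[Section 2]{FJSZ22}. Item (3) follows from
  locality, because $d(\gamma)=\bot$ holds only for $\gamma=\bot$. By
  (2), each side of (4) is below $\rho\in Q_d$ if and only if all
  elements of $d(A)$ are. Both sides lie in $Q_d$, so they are equal.
  In (5), $p=d(p)p\le d(p)$, while $qd(p)=\bot$ gives
  $d(p)=pd(p)\le p$.
\end{proof}

In particular $Q_d=d(Q)$, so $(d,c)$ is a modal structure precisely
when $Q_d=Q_c$. By (2), a domain operation is determined by its
fixpoints. Hence $d\sqsubseteq d'\Leftrightarrow Q_d\subseteq Q_{d'}$
defines a partial order on the domain operations of $Q$.

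\begin{lemma}\label{L:order}
  Two domain operations satisfy $d\sqsubseteq d'$ if and only if
  $d\circ d'=d$.
\end{lemma}
\begin{proof}
  By absorption, any domain operation is inflationary on elements
  below $1$. If $d\circ d'=d$ and $\rho\in Q_d$, then
  $\rho\le d'(\rho)\le d(d'(\rho))=\rho$. Conversely, let
  $Q_d\subseteq Q_{d'}$. From $\alpha\le d(\alpha)\top$ and
  Lemma~\ref{L:domain}(2) we get $d'(\alpha)\le d(\alpha)$, hence
  $d(d'(\alpha))\le d(\alpha)$. From
  $\alpha\le d'(\alpha)\top\le d(d'(\alpha))\top$ we get the reverse
  inequality.
\end{proof}

By Lemma~\ref{L:domain}(2), $d$ preserves all sups as a map into
$Q_d$~\cite{FJSZ22}. It need not do so as a map into $Q$. We call a
modal quantale \emph{completely additive} if $\dom,\cod:Q\to Q$
preserve all sups.

\begin{example}\label{E:jump}
  On the quantale $([0,1],\le,\min,1)$, let $d(\alpha)=\alpha$ for
  $\alpha<1/2$ and $d(\alpha)=1$ otherwise. Locality is trivial for
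  $\beta<1/2$. For $\beta\ge1/2$, both of its sides equal $d(\alpha)$.
  The other axioms are immediate, so $(d,d)$ is a modal structure. Yet
  $d$ does not preserve the sup of $[0,1/2)$.\qed
\end{example}


\section{Modal Structures on Convolution Quantales}\label{S:classification}

Let $X$ be a catoid and $Q$ a quantale. For $f\in Q^X$ we define
\begin{equation*}
  f^\ell(x)=\Sup\{f(y)\mid \ell(y)=x\}\qquad\text{ and }\qquad
  f^r(x)=\Sup\{f(y)\mid r(y)=x\}.
\end{equation*}
Both functions vanish outside $E$. For families $d=(d_e)_{e\in E}$ of
domain operations and $c=(c_e)_{e\in E}$ of codomain operations on
$Q$, let $\Dom_d(f)$ and $\Cod_c(f)$ vanish outside $E$ and satisfy
\begin{equation*}
  \Dom_d(f)(e)=d_e(f^\ell(e))\qquad\text{ and }\qquad
  \Cod_c(f)(e)=c_e(f^r(e)).
\end{equation*}
We call $d$ \emph{monotone} if $d_{\ell(x)}\sqsubseteq d_{r(x)}$ for
all $x\in X$.

\begin{theorem}\label{T:domain}
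  Let $X$ be a catoid and $Q$ a non-trivial quantale. If $X$ is not
  local, then $Q^X$ has no domain operation. If $X$ is local, then
  $d\mapsto\Dom_d$ is a bijection from the monotone families of domain
  operations on $Q$ onto the domain operations on $Q^X$.
\end{theorem}
\begin{proof}
  First let $D$ be any domain operation on $Q^X$. Its values are below
  $\delta_E$.
  \begin{enumerate}
  \item For $e\in E$ we have
    $\delta_e\vee\delta_{E\setminus\{e\}}=\delta_E$ and
    $\delta_{E\setminus\{e\}}\ast\delta_e=\bot$. So
    Lemma~\ref{L:domain}(5) and (1) give
    \begin{equation}\label{eq:restrict}
      D(\delta_e\ast f)=\delta_e\ast D(f)=\delta_e^{D(f)(e)}.
    \end{equation}
    In particular $D(\delta_e^\alpha)=\delta_e^{d_e(\alpha)}$ for some
    map $d_e:Q\to Q$ with values below $1$. The map
    $\alpha\mapsto\delta^\alpha_e$ is injective and preserves sups and
    products, so $d_e$ inherits the other domain axioms from $D$.

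  \item Since $\delta_x=\delta_{\ell(x)}\ast\delta_x$, we have
    $D(\delta_x)=\delta^\rho_{\ell(x)}$ for some $\rho$ by
    \eqref{eq:restrict}. Absorption forces $\rho=1$. Locality of $D$
    then gives
    \begin{equation}\label{eq:point}
      D(\delta^\alpha_x)=D(\delta^\alpha_{\ell(x)}\ast\delta_x)
      =D(\delta^\alpha_{\ell(x)}\ast\delta_{\ell(x)})
      =D(\delta^\alpha_{\ell(x)}).
    \end{equation}

  \item By \eqref{eq:point} and two applications of
    Lemma~\ref{L:domain}(4),
    \begin{equation*}
      D(\delta_e\ast f)
      =D\Big(\Sup_{\ell(x)=e}\delta_x^{f(x)}\Big)
      =D\Big(\Sup_{\ell(x)=e}\delta_e^{f(x)}\Big)
      =\delta_e^{d_e(f^\ell(e))}.
    \end{equation*}
    Comparison with \eqref{eq:restrict} shows that $D=\Dom_d$.

  \item If $r(x)=\ell(y)$, then
    $\delta_x\ast D(\delta_y)=\delta_x\neq\bot$. Hence
    $\delta_x\ast\delta_y\neq\bot$ by Lemma~\ref{L:domain}(3), and $X$
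    is local.

  \item For all $x$ and $\alpha$, locality of $D$ gives
    \begin{equation*}
      D(\delta^\alpha_x)=D(\delta_x\ast\delta^\alpha_{r(x)})
      =D(\delta_x\ast D(\delta^\alpha_{r(x)}))
      =D\big(\delta_x^{d_{r(x)}(\alpha)}\big).
    \end{equation*}
    Evaluating at $\ell(x)$ yields
    $d_{\ell(x)}=d_{\ell(x)}\circ d_{r(x)}$. So $d$ is monotone by
    Lemma~\ref{L:order}.
  \end{enumerate}

  Conversely, let $X$ be local and $d$ monotone. The last three domain
  axioms hold for $\Dom_d$ because they hold for each $d_e$. For
  absorption,
  \begin{equation*}
    (\Dom_d(f)\ast f)(x)=d_{\ell(x)}(f^\ell(\ell(x)))f(x)
    \ge d_{\ell(x)}(f(x))f(x)=f(x).
  \end{equation*}
  For locality, fix $e\in E$. As $X$ is local,
  \begin{equation*}
    (f\ast g)^\ell(e)=\Sup_{\ell(x)=e}f(x)\,g^\ell(r(x))
    \qquad\text{ and }\qquad
    (f\ast\Dom_d(g))^\ell(e)=\Sup_{\ell(x)=e}f(x)\,d_{r(x)}(g^\ell(r(x))).
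  \end{equation*}
  Corresponding terms of these sups have the same image under $d_e$,
  because $\ell(x)=e$ implies
  \begin{equation*}
    d_e(\alpha d_{r(x)}(\beta))=d_e(\alpha d_e(d_{r(x)}(\beta)))
    =d_e(\alpha d_e(\beta))=d_e(\alpha\beta).
  \end{equation*}
  By Lemma~\ref{L:domain}(4), so do the sups themselves. Finally,
  $\Dom_d(\delta^\alpha_e)=\delta_e^{d_e(\alpha)}$ shows that $\Dom_d$
  determines $d$.
\end{proof}

Adding codomain operations removes the freedom to vary $d_e$ along
arrows.

\begin{theorem}\label{T:modal}
  Let $X$ be a multimagma and $Q$ a non-trivial prequantale.
  \begin{enumerate}
  \item $Q^X$ is a quantale that admits a modal structure if and only
    if $X$ is a local catoid and $Q$ is a quantale that admits a modal
    structure.
  \item In this case, the modal structures on $Q^X$ are precisely the
    pairs $(\Dom_d,\Cod_c)$ for families $(d_e,c_e)_{e\in E}$ of modal
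    structures on $Q$ that are constant on connected components.
    Different families yield different modal structures.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Proposition~\ref{P:quantale} and Theorem~\ref{T:domain}, we may
  assume that $X$ is a local catoid and $Q$ a quantale. By
  Theorem~\ref{T:domain} and its dual, the domain and codomain
  operations on $Q^X$ are the $\Dom_d$ and $\Cod_c$ with
  \begin{equation*}
    Q_{d_{\ell(x)}}\subseteq Q_{d_{r(x)}}\qquad\text{ and }\qquad
    Q_{c_{r(x)}}\subseteq Q_{c_{\ell(x)}}\qquad\text{ for all }x.
  \end{equation*}
  The fixpoints of $\Dom_d$ are the functions $p$ that vanish outside
  $E$ and satisfy $p(e)\in Q_{d_e}$ for all $e$, and likewise for
  $\Cod_c$. So $(\Dom_d,\Cod_c)$ is a modal structure if and only if
  $Q_{d_e}=Q_{c_e}$ for all $e$, that is, if and only if each
  $(d_e,c_e)$ is a modal structure. Under this condition, the two
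  inclusions hold if and only if $d_{\ell(x)}=d_{r(x)}$ and
  $c_{\ell(x)}=c_{r(x)}$. This proves (2), and (1) follows because $E$
  is non-empty.
\end{proof}

For a local catoid $X$ and a modal quantale $Q$, we henceforth equip
$Q^X$ with the modal structure of the constant family:
\begin{equation}\label{eq:Dom}
  \Dom(f)=\dom\circ f^\ell\qquad\text{ and }\qquad\Cod(f)=\cod\circ f^r.
\end{equation}
If $X$ is connected, then every modal structure on $Q^X$ arises in
this way from a unique one on $Q$.

\begin{example}[The order of domain and sup]\label{E:failure}
  The definition in~\cite[Section 7]{FJSZ21} is
  $\Dom(f)=\Sup_x\delta^{\dom(f(x))}_{\ell(x)}$. It agrees with
  \eqref{eq:Dom} if $Q$ is completely additive, or if the sups are
  taken in $Q_{\dom}$. With sups in $Q$ it need not define a domain
  operation. Take $Q$ from Example~\ref{E:jump}, the monoid
  $X=(\mathbb N,+,0)$ and $f(n)=1/2-1/(n+2)$. That definition maps $f$
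  to $\delta_0^{1/2}$ and $\delta_0^{1/2}$ to $\delta^1_0$, so it is
  not idempotent.\qed
\end{example}

\begin{example}[Triangular matrices]
  The chain $\bot<a<1$, with meet as multiplication, has two domain
  operations, which map $a$ to $a$ and to $1$. They are comparable in
  $\sqsubseteq$. Upper triangular $n\times n$ matrices over this chain
  form the convolution quantale of the poset category $1<\dots<n$.
  They therefore carry exactly $n+1$ domain operations, of which
  exactly two belong to a modal structure. Full matrices carry two
  domain operations, and diagonal ones carry $2^n$.\qed
\end{example}

\begin{remark}
  Theorem~\ref{T:modal} has no analogue for the weakly local modal
  quantales of~\cite{FJSZ21}, in which locality is replaced by
  $d(d(\alpha)\beta)=d(\alpha)d(\beta)$. On every quantale, the map
  that sends all $\alpha\neq\bot$ to $1$ and fixes $\bot$ satisfies
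  these weaker axioms.
\end{remark}


\section{Correspondences for Arbitrary Equations}\label{S:equations}

We now fix a signature $\Omega$ of finitary operation symbols, which
may include constants. A \emph{sup-algebra} is a complete lattice $Q$
in which each $n$-ary $\omega\in\Omega$ is interpreted by a map
$Q^n\to Q$ that preserves all sups in each argument. An
\emph{$\Omega$-frame} is a non-empty set $X$ in which it is
interpreted by a map $X^n\to\Pow X$. Then $Q^X$ is a sup-algebra with
\begin{equation*}
  \omega(f_1,\dots,f_n)(z)
  =\Sup\{\omega(f_1(x_1),\dots,f_n(x_n))\mid z\in\omega(x_1,\dots,x_n)\}.
\end{equation*}
For $Q=2$, with operations interpreted as meets and constants as $1$,
this is the powerset algebra $\Pow X$.

A local catoid is a frame for the \emph{modal signature}
$\{\cdot,1,\dom,\cod\}$, with interpretations $\odot$, $E$,
$x\mapsto\{\ell(x)\}$ and $x\mapsto\{r(x)\}$. For completely additive
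modal quantales, the definition above gives \eqref{eq:Dom}. One may
add further compositions, a converse or $\top$. If $Q$ is a complete
Heyting algebra, one may also add binary meet, interpreted in $X$ by
$(x,y)\mapsto\{x\}\cap\{y\}$.

\emph{Terms} are built from variables, the symbols in $\Omega$ and
arbitrary sups. The Kleene star $\Sup_n v^n$ is thus a term. A term is
\emph{finitary} if all its sups are finite, and a \emph{monomial} if
it contains none. A monomial is \emph{linear} if no variable occurs in
it twice. A \emph{clause} is an inequality $s\le\Sup T$, where $s$ is
a linear monomial and $T$ a set of monomials whose variables all occur
in $s$. The following linearisation is standard for residuated
lattices, see for instance~\cite{GJ13}.

\begin{lemma}\label{L:linear}
  Every equation or inequality between terms is equivalent, in all
  sup-algebras, to a set of clauses. For finitary terms this is a
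  finite, effectively computable set of finitary clauses.
\end{lemma}
\begin{proof}
  By distributivity, every term equals a sup of monomials. So it
  suffices to treat inequalities $m\le t$ with $m$ a monomial. Replace
  the occurrences of variables $w_1,\dots,w_n$ in $m$, listed with
  repetitions, by distinct variables $v_1,\dots,v_n$. This gives a
  linear monomial $s$. Substitute $\Sup\{v_i\mid w_i=w\}$ for each
  variable $w$ of $t$, and expand the result as $\Sup T$. If $m\le t$
  holds, then this substitution and monotonicity of $m$ give
  $s\le\Sup T$. Conversely, substituting $w_i$ for $v_i$ turns $s$
  into $m$. It turns $\Sup T$ into $t$ with the variables outside $m$
  set to $\bot$, which is below $t$.
\end{proof}

For a monomial $t$ and a tuple $\bar x=(x_1,\dots,x_n)$ in $X$, we
write $t(\bar x)$ for the value of $t$ in $\Pow X$ at the singletons
$\{x_i\}$. For a finitary signature, $z\in t(\bar x)$ is a first-order
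condition on $X$.

\begin{theorem}\label{T:split}
  Let $X$ be an $\Omega$-frame, $Q$ a sup-algebra and $s\le\Sup T$ a
  clause in $n$ variables. The following statements are equivalent.
  \begin{enumerate}
  \item $Q^X$ satisfies $s\le\Sup T$.
  \item For all $\bar x\in X^n$ and $z\in s(\bar x)$, $Q$ satisfies
    $s\le\Sup T_{\bar x,z}$, where
    $T_{\bar x,z}=\{t\in T\mid z\in t(\bar x)\}$.
  \item For every $U\subseteq T$, $\Pow X$ satisfies $s\le\Sup U$ or
    $Q$ satisfies $s\le\Sup(T\setminus U)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  An operation of $Q$ returns $\bot$ as soon as one argument is
  $\bot$. Therefore
  \begin{equation*}
    \omega(\delta^{\alpha_1}_{A_1},\dots,\delta^{\alpha_k}_{A_k})
    =\delta^{\omega(\alpha_1,\dots,\alpha_k)}_{\omega(A_1,\dots,A_k)}.
  \end{equation*}
  By induction, every monomial $t$, linear or not, satisfies
  $t(\delta^{\alpha_1}_{x_1},\dots,\delta^{\alpha_n}_{x_n})
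  =\delta^{t(\bar\alpha)}_{t(\bar x)}$. Evaluating at $z$ shows that
  (2) holds if and only if the clause holds in $Q^X$ for all arguments
  of the form $\delta^{\alpha_i}_{x_i}$. In particular, (1) implies
  (2). For the converse, $s$ contains each variable exactly once and
  hence preserves sups in each of them. So
  \begin{align*}
    s(f_1,\dots,f_n)
    &=\Sup_{\bar x}s(\delta^{f_1(x_1)}_{x_1},\dots,\delta^{f_n(x_n)}_{x_n})\\
    &\le\Sup_{\bar x}\Sup_{t\in T}
      t(\delta^{f_1(x_1)}_{x_1},\dots,\delta^{f_n(x_n)}_{x_n})
    \le\Sup_{t\in T}t(f_1,\dots,f_n).
  \end{align*}

  A clause holds in $2$ if and only if its right-hand set is
  non-empty. We apply the equivalence just proved to $2$ and
  $s\le\Sup U$, for $U\subseteq T$. It shows that $\Pow X$ satisfies
  $s\le\Sup U$ if and only if $U$ meets $T_{\bar x,z}$ for all
  $\bar x$ and $z\in s(\bar x)$.

  Now suppose (2) holds and $\Pow X$ refutes $s\le\Sup U$. Then one of
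  these sets $T_{\bar x,z}$ is contained in $T\setminus U$, so $Q$
  satisfies $s\le\Sup(T\setminus U)$. This gives (3). Conversely, (3)
  with $U=T\setminus T_{\bar x,z}$ gives (2).
\end{proof}

\begin{corollary}\label{C:triangle}
  Let $X$ be an $\Omega$-frame and $Q$ a sup-algebra.
  \begin{enumerate}
  \item The equational theory of $Q^X$ is determined by those of
    $\Pow X$ and $Q$. Its finitary part is decidable whenever theirs
    are.
  \item A clause $s\le t$, with a single monomial $t$, holds in $Q^X$
    if and only if it holds in both $\Pow X$ and $Q$, or $s\le\bot$
    holds in one of them.
  \item If $X$ is a local catoid and $Q$ a non-trivial completely
    additive modal quantale, then every equation in the modal
    signature that holds in $Q^X$ holds in $\Pow X$ and in $Q$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Items (1) and (2) follow from Lemma~\ref{L:linear} and
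  Theorem~\ref{T:split}(3). In (3), every monomial $s$ satisfies
  $s(1,\dots,1)=1$, so neither $\Pow X$ nor $Q$ satisfies $s\le\bot$.
  Now take $U=T$ and $U=\emptyset$.
\end{proof}

\begin{remark}
  The associativity, unit, interchange, absorption, locality, export,
  subidentity and compatibility laws of~\cite{CDS21,FJSZ21} all consist
  of clauses $s\le t$. The remaining domain axioms hold in every
  sup-algebra. For sup-preserving operations, their correspondences
  are thus instances of Corollary~\ref{C:triangle}(2), including those
  for modal prequantales and weakly local modal quantales. The
  corollary also identifies the exact non-degeneracy condition for
  each law.

  If $Q$ is a non-trivial complete Heyting algebra and all its
  operations are meets, then a clause holds in $Q$ if and only if its
  right-hand set is non-empty. Theorem~\ref{T:split} then says that
  $Q^X$ and $\Pow X$ satisfy the same equations, which is the theorem
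  of~\cite{HWW18} mentioned in the introduction.
\end{remark}

\begin{example}[An equation that does not lift]
  The law $\alpha\alpha\le\alpha$ is equivalent to the clause
  $\alpha\beta\le\alpha\vee\beta$. In a quantale, each of
  $\alpha\beta\le\alpha$ and $\alpha\beta\le\beta$ is equivalent to
  $1=\top$. Let $X$ be a catoid and $Q$ a non-trivial quantale. By
  Theorem~\ref{T:split}, $Q^X$ satisfies the law if and only if
  $\Pow X$ and $Q$ do and, in addition, $X$ is discrete or $1=\top$ in
  $Q$. For the monoid $X=\{1,a\}$ with $aa=a$, the law holds in
  $\Pow X$ but not in $(\Pow X)^X$.\qed
\end{example}

We say that a set $\Sigma$ of equations or inequalities \emph{lifts}
if $Q^X$ satisfies $\Sigma$ whenever $\Pow X$ and $Q$ do. If $\Sigma$
contains the modal quantale axioms, then $X$ ranges over local catoids
only, by Theorem~\ref{T:modal} with $Q=2$. For a clause $s\le\Sup T$
in $\Sigma$, let $T^\circ$ be the set of those $t\in T$ for which
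$s\le t$ holds in every powerset algebra that satisfies $\Sigma$.

\begin{theorem}\label{T:lifts}
  A set $\Sigma$ of finitary clauses lifts if and only if, for each
  $s\le\Sup T$ in $\Sigma$, the clause $s\le\Sup T^\circ$ holds in
  every sup-algebra that satisfies $\Sigma$.
\end{theorem}
\begin{proof}
  Suppose the condition holds and $\Pow X$ and $Q$ satisfy $\Sigma$.
  Let $s\le\Sup T$ be in $\Sigma$ and $U\subseteq T$. If $U$ meets
  $T^\circ$, then $\Pow X$ satisfies $s\le\Sup U$. Otherwise
  $T^\circ\subseteq T\setminus U$, and $Q$ satisfies
  $s\le\Sup(T\setminus U)$. So $Q^X$ satisfies the clause by
  Theorem~\ref{T:split}.

  Conversely, suppose $\Sigma$ lifts and $Q$ satisfies $\Sigma$. Let
  $T\setminus T^\circ=\{t_1,\dots,t_k\}$, and choose frames $X_i$ such
  that $\Pow X_i$ satisfies $\Sigma$ but refutes $s\le t_i$. Put
  $Q_0=Q$ and $Q_i=(Q_{i-1})^{X_i}$. All $Q_i$ satisfy $\Sigma$. We
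  claim that $Q_i$ satisfies
  $s\le\Sup(T^\circ\cup\{t_1,\dots,t_i\})$. For $i=k$ this is the
  given clause. The step from $i$ to $i-1$ is
  Theorem~\ref{T:split}(3) with $U=\{t_i\}$. The case $i=0$ is the
  condition required.
\end{proof}

Gautam's theorem~\cite{Gautam57} describes syntactically which
identities pass from all algebras to their powerset algebras. The
criterion of Theorem~\ref{T:lifts} is semantic, and in general it
cannot be made effective.

\begin{theorem}\label{T:undecidable}
  For some extension of the modal signature by finitely many
  constants, it is undecidable whether a finite set of finitary
  clauses containing the modal quantale axioms lifts.
\end{theorem}
\begin{proof}
  By the Novikov-Boone theorem~\cite{Boone59}, there is a finitely
  presented group $G$ with undecidable word problem. Fix a finite
  monoid presentation of $G$. Add its generators and two further
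  symbols $b,b'$ as constants. For a word $w$ in the generators, let
  $\Sigma_w$ consist of the modal quantale axioms, the relations of
  the presentation and
  \begin{equation*}
    1\le b,\qquad 1\le b',\qquad w\le b\vee b'.
  \end{equation*}
  If $w=1$ in $G$, then $w=1$ follows from the relations and the last
  clause is redundant. The remaining clauses lift by
  Corollary~\ref{C:triangle}(2).

  Suppose $w\neq1$ in $G$. View $G$ as a local catoid and interpret
  each generator by its singleton. Let $X$ be this frame with
  $b=\{1,w\}$ and $b'=\{1\}$, and let $Y$ be the frame with the two
  sets exchanged. Both $\Pow X$ and $Q=\Pow Y$ satisfy $\Sigma_w$. But
  $\Pow X$ refutes $w\le b'$ and $Q$ refutes $w\le b$, so $Q^X$
  refutes $w\le b\vee b'$ by Theorem~\ref{T:split}. Hence $\Sigma_w$
  lifts if and only if $w=1$ in $G$.
\end{proof}


\section{From Correspondences to Duality}\label{S:duality}

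In this section $Q$ is a fixed non-trivial modal quantale, which need
not be completely additive. In order to compare convolution quantales
over $Q$, we keep track of the scalars $\delta^\alpha_E$ and of the
constant function $\delta_X$ with value $1$.

A \emph{modal $Q$-algebra} is a non-trivial modal quantale $A$ with an
element $j\in A$ and a map $\iota:Q\to A$ that preserves all sups,
products, $1$, $\dom$ and $\cod$. A \emph{morphism} of such algebras
preserves all sups, all infs, products, $1$, $\dom$, $\cod$ and $j$,
and it commutes with $\iota$. We call $A$ \emph{atomic} if there is a
set $B\subseteq A$ with $\Sup B=j$ such that
\begin{itemize}
\item every element of $B$ commutes with every $\iota(\alpha)$,
\item every element of $A$ equals $\Sup_{b\in B}\iota(f(b))b$ for a
  unique $f\in Q^B$,
\item every product of two elements of $B$ is the sup of a subset of $B$.
\end{itemize}
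For $Q=2$, these are the non-trivial modal quantales on complete
atomic boolean algebras, with $j=\top$. For a local catoid $X$, the
quantale $Q^X$ is an atomic modal $Q$-algebra with
$\iota(\alpha)=\delta^\alpha_E$, $j=\delta_X$ and
$B=\{\delta_x\mid x\in X\}$.

A map $h:X\to Y$ between local catoids is a \emph{p-morphism} if, for
all $x\in X$,
\begin{gather*}
  \{(y,y')\mid h(x)\in y\odot y'\}=\{(h(x'),h(x''))\mid x\in x'\odot x''\},\\
  \ell^{-1}(h(x))=h(\ell^{-1}(x)),\qquad r^{-1}(h(x))=h(r^{-1}(x)).
\end{gather*}
This is the usual notion for the relations given by $\odot$, $\ell$
and $r$~\cite{Goldblatt89}. The bounded morphisms of~\cite{FJSZ21}
impose a back condition for $\odot$ only. The next lemma shows that
those for $\ell$ and $r$ are needed too. Its ``if'' direction appears
for lattices in~\cite{HWW18}.

\begin{lemma}\label{L:pmorphism}
  For $h:X\to Y$, the map $h^\ast:Q^Y\to Q^X$, $g\mapsto g\circ h$, is
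  a morphism of modal $Q$-algebras if and only if $h$ is a p-morphism.
\end{lemma}
\begin{proof}
  The map $h^\ast$ always preserves sups, infs and $j$. Let $h$ be a
  p-morphism. Then $(g\ast g')(h(x))$ and
  $(h^\ast(g)\ast h^\ast(g'))(x)$ are sups of the same set. So are
  $g^\ell(h(x))$ and $h^\ast(g)^\ell(x)$, and likewise for $r$. Hence
  $h^\ast$ preserves $\ast$, $\Dom$ and $\Cod$. An element $x$ is a
  unit if and only if $\ell^{-1}(x)\neq\emptyset$, hence if and only if
  $h(x)$ is a unit. So $h^\ast$ preserves the unit and commutes with
  $\iota$. Conversely, preservation of $\delta_y\ast\delta_{y'}$,
  $\Dom(\delta_y)$ and $\Cod(\delta_y)$, evaluated at $x$, gives the
  three conditions on $h$.
\end{proof}

An element of a quantale is \emph{central} if it commutes with all
elements. The next lemma and the notion following it do not involve
the modal structure.

\begin{lemma}\label{L:matrix}
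  Let $\varphi:Q^Y\to Q^X$ preserve sups and products and commute with
  $\iota$. Then the entries $m(x,y)=\varphi(\delta_y)(x)$ are central
  in $Q$, and $\varphi(g)(x)=\Sup_y m(x,y)g(y)$.
\end{lemma}
\begin{proof}
  Apply $\varphi$ to
  $\iota(\alpha)\ast\delta_y=\delta_y\ast\iota(\alpha)$ and to
  $g=\Sup_y\delta_y\ast\iota(g(y))$.
\end{proof}

We call $Q$ \emph{(directly) indecomposable} if it has no central
elements $p,q\neq\bot$ with $p\vee q=1$ and $pq=\bot$. Every
non-trivial quantale on a chain is indecomposable, including $2$ and
the Lawvere quantale. So is the quantale of binary relations on a
non-empty set.

\begin{theorem}\label{T:duality}
  The assignment $X\mapsto Q^X$, $h\mapsto h^\ast$ is a faithful and
  essentially surjective contravariant functor from local catoids with
  p-morphisms to atomic modal $Q$-algebras. It is a dual equivalence
  if and only if $Q$ is indecomposable.
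\end{theorem}
\begin{proof}
  It is a functor by Lemma~\ref{L:pmorphism}, and faithful because
  $1\neq\bot$ in $Q$.
  \begin{enumerate}
  \item For essential surjectivity, let $A$ be atomic. The set $B$ is
    non-empty since $A$ is non-trivial. The bijection
    $\Phi:Q^B\to A$, $f\mapsto\Sup_b\iota(f(b))b$, preserves sups and
    is therefore an order isomorphism. Let $b\odot b'$ be the unique
    subset of $B$ with sup $bb'$. As the elements of $B$ commute with
    scalars,
    \begin{equation*}
      \Phi(f)\Phi(g)=\Sup_{b,b'}\iota(f(b)g(b'))\,bb'
      =\Sup_{b,b'}\ \Sup_{z\in b\odot b'}\iota(f(b)g(b'))\,z
      =\Phi(f\ast g).
    \end{equation*}
    So $Q^B$ is a quantale, and $\Phi$ transports the modal structure
    of $A$ to it. By Theorem~\ref{T:modal}, $B$ is a local catoid and
    the transported structure has the form $(\Dom_d,\Cod_c)$. We have
    $\Phi(\delta_B)=j$ and $\Phi(\delta_E)=1$, hence
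    $\Phi(\delta^\alpha_E)=\iota(\alpha)$. As $\iota$ preserves
    $\dom$, it follows that
    $\Dom_d(\delta^\alpha_E)=\delta_E^{\dom(\alpha)}$, and so
    $d_e=\dom$ for all $e$. Dually, $c_e=\cod$. Thus $\Phi$ is an
    isomorphism of modal $Q$-algebras.

  \item Let $Q$ be indecomposable and $\varphi:Q^Y\to Q^X$ a morphism
    with matrix $m$ as in Lemma~\ref{L:matrix}. Preservation of $j$
    gives $\Sup_y m(x,y)=1$. For $y\neq y'$, preservation of infs then
    gives
    \begin{equation*}
      m(x,y)m(x,y')\le m(x,y)\wedge m(x,y')=\bot.
    \end{equation*}
    Indecomposability, applied to $m(x,y)$ and
    $\Sup_{y'\neq y}m(x,y')$, shows that every entry is $\bot$ or $1$.
    So for each $x$ there is exactly one $y=h(x)$ with $m(x,y)=1$, and
    $\varphi=h^\ast$. By Lemma~\ref{L:pmorphism}, $h$ is a p-morphism.
    The functor is therefore full.

  \item Let $p$ and $q$ witness that $Q$ is decomposable. Take discrete
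    catoids $X$ and $Y$ with one and two elements, so that $Q^X=Q$ and
    $Q^Y=Q\times Q$ with componentwise operations. Put
    $\varphi(\alpha,\beta)=p\alpha\vee q\beta$. The map
    $\gamma\mapsto(p\gamma,q\gamma)$ is an isomorphism of quantales
    $Q\cong pQ\times qQ$, under which $\varphi$ is a product of two
    projections. So $\varphi$ preserves sups, infs and products. Since
    $\varphi(\alpha,\alpha)=\alpha$, it preserves $1$ and $j$ and
    commutes with $\iota$. It preserves $\dom$ and $\cod$ by
    Lemma~\ref{L:domain}(1) and (5) and their duals. But
    $\varphi(1,\bot)=p$ is neither $\bot$ nor $1$, so $\varphi$ is not
    of the form $h^\ast$.\qedhere
  \end{enumerate}
\end{proof}

\begin{remark}
  For indecomposable $Q$, the inverse functor takes atoms, as in the
  boolean case. Consider the pairs $a,a'\in A$ that commute with all
  scalars and satisfy $a\vee a'=j$ and $a\wedge a'=\bot$. In $Q^X$,
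  the elements that occur in such pairs are precisely the $\delta_S$
  with $S\subseteq X$. So $B$ is the set of minimal ones above $\bot$.
\end{remark}


\section{Isomorphisms of Convolution Quantales}\label{S:iso}

It remains to see how much of $X$ can be recovered when $Q$ is
decomposable. Here we need neither locality nor the element $j$. An
\emph{isomorphism over $Q$} is a quantale isomorphism $Q^Y\to Q^X$
that commutes with $\iota$. If the catoids are local and $Q$ is modal,
it preserves $\Dom$ and $\Cod$ automatically, by the argument in part
(1) of the previous proof.

A \emph{partial isomorphism} between catoids $X$ and $Y$ is the graph
$h\subseteq X\times Y$ of a finite injective partial function such
that $x_3\in x_1\odot x_2\Leftrightarrow y_3\in y_1\odot y_2$ for all
$(x_1,y_1),(x_2,y_2),(x_3,y_3)\in h$. The catoids are
\emph{back-and-forth equivalent} if there is a non-empty set $I$ of
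partial isomorphisms in which every member can be extended to include
any given $x\in X$ in its domain, and any given $y\in Y$ in its range.
By Karp's theorem, this means that they satisfy the same sentences of
the infinitary logic $L_{\infty\omega}$. Countable structures that are
back-and-forth equivalent are isomorphic~\cite{Karp65,Barwise73}.

The proof below draws on two known ideas. Invertible matrices over
semirings in which sums cannot cancel decompose into permutation
matrices along orthogonal idempotents~\cite{Tan07}. And back-and-forth
equivalent structures become isomorphic in a boolean-valued
universe~\cite{Barwise73}.

\begin{theorem}\label{T:iso}
  Let $X$ and $Y$ be catoids.
  \begin{enumerate}
  \item $Q^X$ and $Q^Y$ are isomorphic over some non-trivial quantale
    $Q$ if and only if $X$ and $Y$ are back-and-forth equivalent. In
    this case $Q$ can be chosen to be a complete boolean algebra.
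  \item If $Q^X$ and $Q^Y$ are isomorphic over a non-trivial quantale
    $Q$, and either $Q$ is indecomposable or $X$ and $Y$ are
    countable, then $X\cong Y$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\varphi:Q^Y\to Q^X$ be an isomorphism over $Q$. Let $m$ and $n$
  be the matrices of $\varphi$ and $\varphi^{-1}$ from
  Lemma~\ref{L:matrix}. Their entries are central and satisfy
  \begin{equation*}
    \Sup_y m(x,y)n(y,x')=\delta_x(x')\qquad\text{ and }\qquad
    \Sup_x n(y,x)m(x,y')=\delta_y(y').
  \end{equation*}
  Put $p(x,y)=m(x,y)n(y,x)$. Every row and every column of $p$ has sup
  $1$, and
  \begin{equation}\label{eq:orth}
    p(x,y)m(x,y')=\bot=p(x,y)m(x',y)\qquad
    \text{ for } y'\neq y\text{ and }x'\neq x.
  \end{equation}
  So distinct entries in a row or column of $p$ have product $\bot$,
  and each entry is idempotent.

  For finite $h\subseteq X\times Y$ let
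  $\pi_h=\prod_{(x,y)\in h}p(x,y)$, and let
  $I=\{h\mid\pi_h\neq\bot\}$. Then $\emptyset\in I$, and each member
  of $I$ is the graph of an injective partial function. The extension
  properties follow from
  $\pi_h=\Sup_y\pi_{h\cup\{(x,y)\}}=\Sup_x\pi_{h\cup\{(x,y)\}}$. Now
  let $h\in I$ contain $(x_i,y_i)$ for $i=1,2,3$, so that
  $\pi_hp(x_i,y_i)=\pi_h$. Evaluating
  $\varphi(\delta_{y_1}\ast\delta_{y_2})
  =\varphi(\delta_{y_1})\ast\varphi(\delta_{y_2})$ at $x_3$ gives
  \begin{equation}\label{eq:mult}
    \Sup_{y\in y_1\odot y_2}m(x_3,y)=\Sup_{x_3\in x\odot x'}m(x,y_1)m(x',y_2).
  \end{equation}
  Multiply by $\pi_h$ and use \eqref{eq:orth}. The left-hand side
  becomes $\pi_hm(x_3,y_3)$ if $y_3\in y_1\odot y_2$, and $\bot$
  otherwise. The right-hand side becomes $\pi_hm(x_1,y_1)m(x_2,y_2)$
  if $x_3\in x_1\odot x_2$, and $\bot$ otherwise. Neither product is
  $\bot$, since multiplying it by the corresponding entries of $n$
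  returns $\pi_h$. So $h$ is a partial isomorphism, and $X$ and $Y$
  are back-and-forth equivalent.

  This also proves (2) for countable catoids. If $Q$ is
  indecomposable, then every entry of $p$ is $\bot$ or $1$. The pairs
  with entry $1$ form the graph of a bijection whose finite subsets
  lie in $I$, hence of an isomorphism.

  Conversely, let $I$ witness back-and-forth equivalence. Call a
  subset of $I$ open if it is closed under extension within $I$. Let
  $Q$ be the complete boolean algebra of regular open sets of this
  topology, with meet as multiplication. It is non-trivial since
  $I\neq\emptyset$. Taking the interior of the closure maps open sets
  into $Q$; this map preserves finite meets and all sups, and it sends
  dense open sets to $1$. Let $m(x,y)$ be the image of
  $\{h\in I\mid(x,y)\in h\}$. By the extension properties, every row
  and column of $m$ has sup $1$. A finite product of entries differs
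  from $\bot$ only if some $h\in I$ contains all the corresponding
  pairs. In particular, distinct entries in a row or column have
  product $\bot$.

  Hence $\varphi(g)(x)=\Sup_y m(x,y)g(y)$ defines a bijection, whose
  inverse is given by the transpose of $m$. It preserves sups and
  pointwise multiplication by scalars. To see that it preserves
  convolution, it thus suffices to check \eqref{eq:mult}. Multiply the
  left-hand side by $\Sup_xm(x,y_1)=1$ and $\Sup_{x'}m(x',y_2)=1$, and
  the right-hand side by $\Sup_ym(x_3,y)=1$. Both sides become sups of
  products $m(x,y_1)m(x',y_2)m(x_3,y)$, subject to $y\in y_1\odot y_2$
  on the left and to $x_3\in x\odot x'$ on the right. For products
  other than $\bot$, the three pairs lie in one partial isomorphism,
  so these conditions agree. Being a multiplicative bijection,
  $\varphi$ preserves the unit and therefore commutes with $\iota$.
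\end{proof}

\begin{example}[Matrices of different sizes]
  The pair groupoids on any two infinite sets are back-and-forth
  equivalent: take the maps on pairs induced by finite partial
  bijections. Over a suitable complete boolean algebra, the modal
  quantales of $\mathbb N\times\mathbb N$ matrices and of
  $\mathbb R\times\mathbb R$ matrices are therefore isomorphic. Over
  the Lawvere quantale, no such isomorphism exists.\qed
\end{example}

For weights in a chain, not even the scalars are needed.

\begin{proposition}
  Let $X,Y$ be catoids and $Q,R$ non-trivial quantales whose lattices
  have no complemented elements other than $\bot$ and $\top$. If
  $Q^X\cong R^Y$ as quantales, then $X\cong Y$ and $Q\cong R$.
\end{proposition}
\begin{proof}
  The complemented elements of $Q^X$ are the $\delta^\top_S$ with
  $S\subseteq X$, and the minimal ones above $\bot$ are the
  $\delta^\top_x$. Since $\top\top=\top$, we have $z\in x\odot y$ if
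  and only if $\delta^\top_z\le\delta^\top_x\ast\delta^\top_y$. The
  given isomorphism therefore induces one of catoids. For a unit $e$,
  it restricts to the elements below $\delta^\top_e$, which form a
  copy of $Q$, and maps them onto a copy of $R$.
\end{proof}


\section{Conclusion}\label{S:conclusion}

The triangle between local catoids, modal quantales and modal
convolution quantales is more rigid than the original correspondences
show. Every modal structure on $Q^X$ comes from $X$ and $Q$. For
sup-preserving operations, every equation of $Q^X$ is decided by
equations of $\Pow X$ and $Q$. And the correspondences extend to a
duality exactly when the weights are indecomposable.

Some questions remain. Section~\ref{S:equations} uses complete
additivity, and we do not know whether Theorem~\ref{T:split} holds for
the operations \eqref{eq:Dom} without it. It does not cover residuals
or box operators either. The proof of Theorem~\ref{T:undecidable}
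needs constants, so lifting might still be decidable in the pure modal
signature. Finally, it would be interesting to classify the domain
operations on the convolution Kleene algebras of~\cite{CSW25}, where
the sups $f^\ell(e)$ need not exist.


\end{document}
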